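\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frz}{{\mathfrak z}}
\newcommand{\frgl}{{\mathfrak{gl}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\frsp}{{\mathfrak{sp}}}
\newcommand{\frsu}{{\mathfrak{su}}}
\newcommand{\frspin}{{\mathfrak{spin}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nup}{\textup{n}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
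\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\LocDer}{LocDer}
\DeclareMathOperator{\twoLocDer}{2LocDer}
\DeclareMathOperator{\Sym}{S}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Local and $2$-local derivations of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cayley division algebras have $2$-local derivations that are not derivations.
We show that, in characteristic zero, they account for this phenomenon in all
finite-dimensional algebras $\cA$ with reductive automorphism group, with no
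identities assumed on $\cA$. Apart from its center, the Lie algebra of linear
$2$-local derivations of $\cA$ is obtained from $\Der(\cA)$ by enlarging some
ideals $\frg_2$ to $\frso_7$ and some ideals $\frspin_7$ to $\frso_8$, each
attached to a Cayley division algebra over a finite extension of the ground
field. If $\Der(\cA)$ is semisimple, then under a condition on its ideals of
type $A$ we find all $2$-local derivations, linear or not. The nonlinear ones
come from a third module attached to a Cayley division algebra, of dimension
$16$. For an arbitrary finite-dimensional algebra we compare the Levi
subalgebras of the algebras of derivations and of linear $k$-local derivations.
They always coincide for $k=4$, and this bound is sharp. We also describe local
derivations over algebraically closed fields, and solve a problem of Ferreira,
Kaygorodov and Kudaybergenov.
\end{abstract}

\maketitle

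\section{Introduction}

By an \emph{algebra} we mean a finite-dimensional vector space $\cA$ over a
field $\FF$, with any family of multilinear operations. Its derivations are the
linear maps that satisfy the Leibniz rule for each operation, and they form a
Lie algebra $\Der(\cA)$. A linear map is a \emph{local derivation} if it agrees
at each element with some derivation. This concept is due to
Kadison~\cite{Kadison} and to Larson and Sourour~\cite{LS}. Following
\v{S}emrl~\cite{Semrl}, a map $\cA\to\cA$, linear or not, is a \emph{$2$-local
derivation} if it agrees on each pair of elements with some derivation. One
defines $k$-local derivations in the same way, and for $k\geq3$ they are
obviously linear. The basic problem is to decide when such maps are derivations,
and to describe them when they are not.

For nonassociative algebras this problem has been studied one class at a time,
by means of the structure theory of the class. See \cite{AK,AKR} for Lie
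algebras, \cite{AKO} for Leibniz algebras, \cite{AAUN} for Jordan algebras and
\cite{FKK} for $n$-ary algebras. For the simple algebras in these classes the
usual answer is that only derivations occur.

Ayupov, Elduque and Kudaybergenov \cite{AEK,AEK2} found that a Cayley algebra
$\cC$ behaves differently. Its local derivations form the orthogonal Lie algebra
$\frso(\cC_0,\nup)$ of the trace zero subspace. Its $2$-local derivations are
derivations if $\cC$ is split, but they fill $\frso(\cC_0,\nup)$ if $\cC$ is a
division algebra. Ferreira, Kaygorodov and Kudaybergenov \cite{FKK} showed that
the local derivations of the ternary Malcev algebra $M_8$, which is also built
from $\cC$, form $\frso_8$. They asked whether its $2$-local derivations are
derivations. For a general complex algebra, Hao and Chen~\cite{HC} recently
proved that the local derivations form a Lie algebra, answering a question from
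\cite{AEK2}.

We determine the place of these examples among all algebras in characteristic
zero. The problem depends only on the linear Lie algebra $\Der(\cA)$, so it is
related to the study of complex linear groups with the same invariants or with a
common orbit, due to Solomon \cite{Sol1,Sol2} and Schwarz~\cite{Schwarz}. Here,
however, the ground field matters. The hypothesis concerns only rational points
and, as $\cC$ shows, it is destroyed by extension of scalars. Our starting point
is that a linear map is $2$-local on $\cA$ exactly when it is local on
$\cA\oplus\cA^*$. This has a consequence for the symmetric powers of $\cA$ that
survives extension of scalars, and it reduces the problem to the
Onishchik--Demazure theorem on automorphisms of flag varieties.

Section~2 attaches to a Cayley algebra, over a finite extension of $\FF$, three
modules of dimensions $7$, $8$ and $16$ for Lie algebras of types $G_2$, $B_3$
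and $D_5$. When such a pair splits off from $(\Der(\cA),\cA)$ we call the module
a \emph{Cayley summand}. Section~3 contains the results on flag varieties.

In Section~4 the field is algebraically closed and $\Aut(\cA)$ is reductive. We
show that, apart from its center, the Lie algebra of local derivations differs
from $\Der(\cA)$ only through the inclusions $\frg_2\subset\frso_7$,
$\frspin_7\subset\frso_8$ and $\frsp_{2n}\subset\frsl_{2n}$
(Theorem~\ref{th:local}).

Section~5 contains the main results, valid over any field of characteristic
zero. If $\Aut(\cA)$ is reductive, the linear $2$-local derivations form the Lie
algebra
\[
\Der(\cA)+\sum_W\frso(W)+\frz ,
\]
where $W$ runs over the summands of dimension $7$ or $8$ attached to Cayley
\emph{division} algebras, and $\frz$ is the center (Theorem~\ref{th:main}). The
term $\frz$ can be dropped under a condition (N), which concerns only the ideals
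of type $A_n$, $n\ge2$. If $\Der(\cA)$ is semisimple and (N) holds, we describe
the nonlinear $2$-local derivations too. In that case \emph{every $2$-local
derivation is a derivation if and only if $\cA$ has no summand attached to a
Cayley division algebra} (Theorem~\ref{th:nonlinear}). Finally, with no
hypothesis at all on $\cA$, every simple factor of the Lie algebra of linear
$2$-local derivations is a copy of a simple factor of $\Der(\cA)$, or an
orthogonal Lie algebra attached to a Cayley division algebra
(Theorem~\ref{th:levi}). We do not determine the center when (N) fails, nor the
radical when $\Aut(\cA)$ is not reductive.

In Section~6 we solve the problem on $M_8$, and find all the real division
algebras with a $2$-local derivation that is not a derivation.

\section{Local closures and Cayley summands}

From now on $\FF$ has characteristic zero, and a bar denotes extension of
scalars to an algebraic closure $\ol\FF$. All modules are finite-dimensional.

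The Lie algebra $\Der(\cA)$ is algebraic, as it is the Lie algebra of the
algebraic group $\Aut(\cA)$. This group is reductive if and only if $\cA$ is a
completely reducible $\Der(\cA)$-module. This holds, for instance, if
$\Der(\cA)$ is semisimple. If a Lie algebra $\frg\subseteq\frgl(V)$ acts
completely reducibly, then it is the direct sum of the semisimple ideal
$[\frg,\frg]$ and its center, and it acts completely reducibly on $\ol V$ and on
all the tensor powers of $\ol V$ (see \cite{Jacobson}).

\subsection{Local closures}

For a Lie algebra $\frg\subseteq\frgl(V)$ and $k\geq1$, put
\[
\Loc_k(\frg)=\{T\in\End_\FF(V)\mid Tv\in\frg v\ \text{for all}\ v\in V^k\},
\]
where $T$ acts diagonally on $V^k$. Write $\LocDer_k(\cA)=\Loc_k(\Der(\cA))$.
Thus $\LocDer(\cA)=\LocDer_1(\cA)$ is the space of local derivations, and
$\LocDer_2(\cA)$ consists of the linear maps in the space $\twoLocDer(\cA)$ of
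all $2$-local derivations.

Over $\CC$, the next lemma follows from \cite{HC}.

\begin{lemma}\label{le:Lie}
If $\frg$ is algebraic, then $\Loc_k(\frg)$ is a Lie algebra.
\end{lemma}

\begin{proof}
Let $G$ be the connected group with Lie algebra $\frg$. For $v\in V^k$, let
$I_v$ be the ideal of polynomials on $V^k$ that vanish on $G(\FF)v$. Since
$G(\FF)$ is dense in $G$ \cite[18.3]{Borel}, $I_v$ defines the closure of the
orbit of $v$. The tangent space to this variety at $w\in G(\FF)v$ is $\frg w$.
For $T\in\End_\FF(V)$ put $(\partial_Tf)(w)=df_w(Tw)$. Then
$\partial_TI_v\subseteq I_v$ if and only if $Tw\in\frg w$ for all
$w\in G(\FF)v$. Hence $T\in\Loc_k(\frg)$ if and only if $\partial_T$ preserves
every $I_v$, and this condition is stable under brackets.
\end{proof}

Part (ii) below is a form of the usual description of $\Loc_k$ by annihilators
of rank at most $k$ (compare \cite{Larson}).

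\begin{lemma}\label{le:dual}
Let $\frg\subseteq\frh\subseteq\Loc_k(\frg)$ be Lie subalgebras of $\frgl(V)$.
\begin{enumerate}
\item[(i)] Every $\frg$-submodule of $V$ is an $\frh$-submodule.
\item[(ii)] If each of $M_1,\dots,M_k$ is a subquotient of $V$ or the dual of
one, then $\frh m=\frg m$ for all $m\in M_1\oplus\dots\oplus M_k$.
\item[(iii)] If $k\geq2$, then $\End_\frg(V)=\End_\frh(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. Let $\mu$ be a linear form on $\bigoplus M_i$. The function
$Y\mapsto\mu(Ym)$ on $\frh$ can be written as
$Y\mapsto\sum_{i=1}^k\xi_i(Yx_i)$, with $x_i\in V$ and $\xi_i\in V^*$. If it
vanishes on $\frg$, then it vanishes on $\frh$, and this gives (ii). For (iii),
use the pairs $(x,\varphi(x))$ with $\varphi\in\End_\frg(V)$.
\end{proof}

\begin{lemma}\label{le:center}
Let $\frg\subseteq\frh\subseteq\Loc_k(\frg)$ be Lie algebras, and let
$\ol V=\bigoplus W_j$, where each $W_j$ is a simple module for both $\ol\frg$
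and $\ol\frh$. If $[\ol\frg,\ol\frg]$ has a nonconstant invariant polynomial on
each $W_j^k$, then the center of $\frh$ lies in $\frg$.
\end{lemma}

\begin{proof}
Take such invariants $f_j$, homogeneous, and a point $v\in V^k$ whose components
satisfy $f_j(v_j)\neq0$ for all $j$. If $T$ is central in $\frh$, write
$Tv=(X+Z)v$, with $X\in[\frg,\frg]$ and $Z$ central in $\frg$. Then $T-Z$ acts
on $W_j$ as a scalar $\gamma_j$, and $Xv_j=\gamma_jv_j$. The invariance of $f_j$
gives $\gamma_j\deg(f_j)f_j(v_j)=0$. Hence $T=Z$.
\end{proof}

\subsection{Cayley summands}

Let $\KK$ be a finite extension of $\FF$, and let $\cC$ be a Cayley algebra over
$\KK$, with norm $\nup$ and trace zero subspace $\cC_0$. Either $\nup$ is
anisotropic and $\cC$ is a division algebra, or $\nup$ is hyperbolic and $\cC$
is split. Consider the following simple $\KK$-Lie algebras
$\frc\subseteq\End_\KK(W)$.
\begin{description}
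\item[Type 7] $W=\cC_0$ and $\frc=\Der_\KK(\cC)$.
\item[Type 8] $W=\cC$, and $\frc=\frspin(\cC)$ is spanned by the commutators
$[L_a,L_b]$ of left multiplications by elements $a,b\in\cC_0$. As
$L_a^2=-\nup(a)$, this is $\frso(\cC_0,\nup)$ in its spin representation.
\item[Type 16] $\frc=\frso(Q)$, where $Q$ is the orthogonal sum of $(\cC,\nup)$
and a hyperbolic plane, and $W$ is a half-spin module. It is defined over $\KK$,
because $Q$ has trivial discriminant and Clifford invariant.
\end{description}
In types $7$ and $8$ the form $\nup$ is, up to scalars, the only invariant
quadratic form on $W$. We write $\frso(W)$ for its orthogonal Lie algebra over
$\KK$, so that $\frc\subsetneq\frso(W)$.

\begin{definition}
A submodule $W$ for a Lie algebra $\frg\subseteq\frgl(V)$ is a \emph{Cayley
summand} if $V=W\oplus V'$ for a submodule $V'$, and $W$ can be identified over
$\FF$ with one of the spaces above so that $\frc$, extended by zero on $V'$, is
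an ideal of $\frg$. It is a \emph{division} Cayley summand if $\cC$ is a
division algebra. The Cayley summands of an algebra $\cA$ are those for
$\Der(\cA)\subseteq\frgl(\cA)$.
\end{definition}

Maps $W\to W$ will be extended to $V$ through the projection along $V'$. The
centralizer of $\frc$ in $\frg$ is a complement to $\frc$, and it acts on $W$
through $\End_\frc(W)=\KK$. Hence
\begin{equation}\label{eq:restriction}
\frg|_W\subseteq\frc+\KK\,\mathrm{id}_W,
\end{equation}
and the other simple ideals of $\frg$ annihilate $W$.

\begin{lemma}\label{le:forms}
Let $\frc\subseteq\frgl(W)$ be a simple Lie algebra over $\FF$. Assume that
$\ol\frc=\bigoplus\frc_\sigma$ and $\ol W=\bigoplus W_\sigma$, where the simple
ideal $\frc_\sigma$ acts irreducibly on $W_\sigma$ and trivially on the other
summands. Then $\KK=\End_\frc(W)$ is a field, $\frc$ is a $\KK$-subalgebra of
$\frgl_\KK(W)$, and $(\frc,W)$ is a $\KK$-form of $(\frc_\sigma,W_\sigma)$.

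If $W_\sigma$ is the $7$-dimensional module for $\frg_2$, the spin module for
$\frso_7$, or a half-spin module for $\frso_{10}$, then $(\frc,W)$ is of type
$7$, $8$ or $16$, respectively, for some Cayley algebra over $\KK$.
\end{lemma}

\begin{proof}
The algebra $\KK\otimes\ol\FF$ is spanned by the projections onto the
$W_\sigma$. The Galois group permutes them transitively, and multiplication by
them preserves $\ol\frc$. This proves the first part.

A central simple Lie algebra of type $G_2$ is the derivation algebra of a Cayley
algebra \cite[Theorem IV.4.1]{Sel1}, and modules that become isomorphic over
$\ol\FF$ are isomorphic. This settles dimension $7$. For the other cases, recall
that an $8$-dimensional quadratic form with trivial discriminant and Clifford
invariant is similar to the norm of a Cayley algebra \cite[\S35.A]{KMRT}.

In dimension $8$ we have $\frc\cong\frso(q)$ for a $7$-dimensional form $q$
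\cite[Chapter X]{Jacobson}, and we scale $q$ to have determinant $1$. The even
Clifford algebra of $q$ is the quotient of the enveloping algebra of $\frc$ by
the annihilator of the spin module, so it is $\End_\KK(W)$. Hence
$\langle1\rangle\perp q$ has trivial invariants. It represents $1$, so it is the
norm of a Cayley algebra $\cC$, and $q\cong\nup|_{\cC_0}$.

In dimension $16$, the $10$-dimensional summand $Q$ of $\Sym^2W$ and its
invariant form $q$ are defined over $\KK$ by uniqueness, and $\frc=\frso(Q,q)$.
The even Clifford algebra is now $\End_\KK(W)\times\End_\KK(W^*)$, so $q$ has
trivial discriminant and Clifford invariant. A $10$-dimensional form with this
property is isotropic \cite[Satz 14 and its Zusatz]{Pfister}. Splitting off a
hyperbolic plane leaves a form similar to the norm of a Cayley algebra.
\end{proof}

The following lemma is classical. Part (i) underlies \cite[Theorem 4.9]{AEK}.

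\begin{lemma}\label{le:frames}
Let $x,y,z$ be pairwise orthogonal nonisotropic elements of a Cayley algebra
$\cC$.
\begin{enumerate}
\item[(i)] If $x=1$, then $\Der(\cC)(y,z)=\frso(\cC_0,\nup)(y,z)$.
\item[(ii)] In general, $\frspin(\cC)(x,y,z)=\frso(\cC,\nup)(x,y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements can be checked over an algebraically closed field, with $x,y,z$
of norm $1$. By the Cayley--Dickson process, $\Aut(\cC)$ is transitive on the
orthonormal pairs in $\cC_0$. Comparing tangent spaces gives (i).

Pick $b\in\cC_0$ of norm $1$ and orthogonal to $x$, and let $a=-xb$. Then
$a\in\cC_0$, and $L_aL_b$ is an isometry that normalizes $\frspin(\cC)$ and
takes $1$ to $x$. So we may assume $x=1$. Now
$\frspin(\cC)1=[\cC_0,\cC_0]=\cC_0$. Also $\Der(\cC)\subseteq\frspin(\cC)$.
Indeed, a derivation $d$ and the element of $\frspin(\cC)$ corresponding to
$d|_{\cC_0}$ have the same commutators with all the $L_c$, $c\in\cC_0$, so their
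difference is a scalar, and it is skew. Thus (ii) follows from (i).
\end{proof}

\begin{remark}\label{re:realize}
All three types occur in algebras. By Chevalley's theorem, an algebraic subgroup
of $\mathrm{SL}(V)$ without nontrivial characters is the stabilizer of a family
of multilinear forms $\varphi$. Its Lie algebra is then the derivation algebra
of $V$ with the operations $\varphi(x_1,\dots,x_n)x_{n+1}$. In particular, every
semisimple subalgebra of $\frgl(V)$ is a derivation algebra.
\end{remark}

\section{Flag varieties}

In this section $\FF$ is algebraically closed. We rely on the following theorem.

\begin{theorem}[Onishchik \cite{Onishchik}, Demazure \cite{Demazure}]
\label{th:OD}
Let $X=\prod X_i$ be a flag variety of a semisimple group whose Lie algebra has
simple ideals $\frs_i$, with $\dim X_i>0$ for all $i$. The Lie algebra of
$\Aut(X)$ is $\bigoplus\tilde\frs_i$, where $\tilde\frs_i=\frs_i$ unless
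$(\frs_i,\tilde\frs_i,X_i)$ is one of the following:
\begin{itemize}
\item $\frsp_{2n}\subset\frsl_{2n}$, $n\geq2$, and the projective space
$\PP^{2n-1}$;
\item $\frg_2\subset\frso_7$, and the quadric in $\PP^6$;
\item $\frso_{2\ell-1}\subset\frso_{2\ell}$, $\ell\geq4$, and the variety of
pure spinors.
\end{itemize}
\end{theorem}

Let $\frs\subseteq\frt\subseteq\frgl(V)$ be semisimple Lie algebras, and let $S$
be the connected group of $\frs$. Fix a Borel subalgebra of $\frt$ that contains
one of $\frs$. For a dominant weight $\lambda$ of $\frt$, let $V(\lambda)$ be
the simple module with highest weight vector $w_\lambda$, and let
$X_\lambda\subseteq\PP(V(\lambda))$ be the flag variety through $[w_\lambda]$.
Call $\lambda$ \emph{admissible} if $S$ is transitive on $X_\lambda$. The orbit
$S[w_\lambda]$ is closed, because a Borel subgroup of $S$ fixes $[w_\lambda]$.
Therefore
\begin{equation}\label{eq:admissible}
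\lambda\ \text{is admissible}\iff S[w_\lambda]\ \text{is dense in}\ X_\lambda
\iff \frt w_\lambda\subseteq\frs w_\lambda+\FF w_\lambda .
\end{equation}

Fix a decomposition $V=W_1\oplus\dots\oplus W_r$ into simple $\frt$-modules,
with highest weights $\lambda_1,\dots,\lambda_r$. Call $\mu$ a \emph{test
weight} if there are an element $v=\sum v_j$ of $V$ and a $\frt$-equivariant
bilinear map $\beta$ from some $W_i\times W_j$ to a $\frt$-module, such that
$\beta(v_i,v_j)$ is a nonzero highest weight vector of weight $\mu$. The case
$i=j$ is allowed.

\begin{proposition}\label{pr:flag}
Assume that $\lambda_1+\dots+\lambda_r$ and all test weights are admissible.
Then $\frs=\bigoplus\frs_i$ and $\frt=\bigoplus\frt_i$, with simple ideals
$\frs_i\subseteq\frt_i$. If $\frs_i\neq\frt_i$, then $\frt_i$ acts nontrivially
on only one $W_j$, and $(\frs_i,\frt_i,W_j)$ is one of
\begin{equation}\label{eq:three}
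(\frsp_{2n},\frsl_{2n},\FF^{2n})\ (n\geq2),\qquad
(\frg_2,\frso_7,\FF^7),\qquad(\frspin_7,\frso_8,\FF^8).
\end{equation}
\end{proposition}

\begin{proof}
The algebra $\frt$ acts faithfully on $X_{\lambda_1+\dots+\lambda_r}$, which is
a flag variety of $S$. Hence $\frs\subseteq\frt\subseteq\bigoplus\tilde\frs_i$.
The nonzero quotients $\tilde\frs_i/\frs_i$ are simple and pairwise
nonisomorphic $\frs$-modules. So $\frt=\bigoplus\frt_i$, with $\frt_i$ equal to
$\frs_i$ or to $\tilde\frs_i$.

Assume $\frs_1\neq\frt_1$. By Theorem~\ref{th:OD}, the $\frt_1$-component of any
admissible weight is a multiple of the fundamental weight at an end node of the
Dynkin diagram. For $\frso_{2\ell}$ with $\ell\geq5$, this node is a half-spin
node. Applying this to $\sum\lambda_j$, we find one such fundamental weight
$\omega$ with
\[
W_j=V(a_j\omega)\otimes U_j\qquad(1\leq j\leq r),
\]
where $a_j\geq0$ and $U_j$ is a simple module for the other ideals. The simple
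root at this node is $\alpha=2\omega-\omega'$, where $\omega'$ is the
fundamental weight at the adjacent node. That node is not an end node, so
\emph{no test weight involves $\omega'$}. Let $f$ be a root vector for
$-\alpha$, write $w_a$ for $w_{a\omega}$, and let $u_j\in U_j$ be a highest
weight vector.

Suppose that $a=a_i$ and $b=a_j$ are positive, with $i\neq j$. In
$V(a\omega)\otimes V(b\omega)$, the weight space of $(a+b)\omega-\alpha$ has the
basis $w_a\otimes fw_b$, $fw_a\otimes w_b$. It meets $V((a+b)\omega)$ in the
line spanned by their sum. So the class of $w_a\otimes fw_b$ in the quotient $N$
by $V((a+b)\omega)$ is a highest weight vector of weight
$(a+b-2)\omega+\omega'$. The natural map
$W_i\times W_j\to N\otimes U_i\otimes U_j$ and the vector
$w_a\otimes u_i+fw_b\otimes u_j$ give a test weight that involves $\omega'$.
Thus $\frt_1$ acts nontrivially on a single summand $W=V(a\omega)\otimes U$.
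Write $w=w_a$.

Suppose that $\dim U\geq2$, and let $u,u'$ span a plane in $U$ stable under the
Borel subalgebra. For $v=w\otimes u+fw\otimes u'$, the natural map
$W\times W\to\Lambda^2V(a\omega)\otimes\Lambda^2U$ takes $(v,v)$ to
$2(w\wedge fw)\otimes(u\wedge u')$. This is a highest weight vector with
$\frt_1$-weight $(2a-2)\omega+\omega'$, which is impossible. Hence
$W=V(a\omega)$.

Now use the natural map $W\times W\to N=\Sym^2W/V(2a\omega)$. Suppose $a\geq2$.
The weights $2a\omega$ and $2a\omega-\alpha$ do not occur in $N$. The weight
space of $2a\omega-2\alpha$ in $\Sym^2W$ has the basis $(fw)^2$, $w\cdot f^2w$,
and it meets $V(2a\omega)$ in the line spanned by their sum. So $v=fw$ gives the
test weight $(2a-4)\omega+2\omega'$. Therefore $a=1$.

It remains to exclude $\frt_1=\frso_{2\ell}$ with $\ell\geq5$. Here $W$ is a
half-spin module, and
$N\cong\Lambda^{\ell-4}\FF^{2\ell}\oplus\Lambda^{\ell-8}\FF^{2\ell}\oplus\cdots$
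(see \cite{Chevalley}). The weight space of $\omega_{\ell-4}$ in $N$ is a line
of highest weight vectors. It is spanned by the class of $xy$, for suitable
weight vectors $x,y\in W$. All the weights of $W$ are conjugate under the Weyl
group, so $x^2,y^2\in V(2\omega)$. Then $v=x+y$ gives the test weight
$\omega_{\ell-4}$, which is not admissible.
\end{proof}

\section{Local derivations}

A \emph{symplectic summand} is defined like a Cayley summand, with
$\frc=\frsp(W)$ and $\dim W\geq4$.

\begin{theorem}\label{th:local}
Let $\cA$ be an algebra over an algebraically closed field of characteristic
zero, with $\Aut(\cA)$ reductive. Then $\LocDer(\cA)$ is a reductive Lie
algebra, and
\[
\LocDer(\cA)=\Der(\cA)+\sum_W\frso(W)+\sum_{W'}\frsl(W')+\frz .
\]
Here $W$ runs over the Cayley summands of types $7$ and $8$, $W'$ runs over the
symplectic summands, and $\frz$ is the center of $\LocDer(\cA)$. If the derived
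algebra of $\Der(\cA)$ has a nonconstant invariant polynomial on every simple
submodule of $\cA$, then $\frz\subseteq\Der(\cA)$.
\end{theorem}

\begin{proof}
Let $\frg=\Der(\cA)$ and $\frh=\LocDer(\cA)$, and decompose $\cA=\bigoplus W_j$
into simple $\frg$-modules. By Lemmas~\ref{le:Lie} and \ref{le:dual}, $\frh$ is
a Lie algebra for which the $W_j$ are simple modules. So $\frh$ is reductive,
the centers of $\frg$ and $\frh$ act by scalars on each $W_j$, and $W_j$ is
simple for $\frs=[\frg,\frg]$ and for $\frt=[\frh,\frh]$.

For every $v=\sum v_j$ we get $\frt v\subseteq\frs v+\sum\FF v_j$. If $\varphi$
is a $\frt$-equivariant polynomial map, homogeneous in each $v_j$, then
differentiation gives $\frt\varphi(v)\subseteq\frs\varphi(v)+\FF\varphi(v)$.
Apply this to $\varphi(v)=v_1\otimes\dots\otimes v_r$ and to
$\varphi(v)=\beta(v_i,v_j)$. By \eqref{eq:admissible}, the hypotheses of
Proposition~\ref{pr:flag} hold, so $\frh$ is contained in the stated sum.

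Conversely, $\frsp(W')x=W'$ for $0\neq x\in W'$. For a Cayley summand of type
$7$ or $8$, we need $\frc x=x^\perp$ for all $0\neq x\in W$ (compare
\cite{AEK,FKK}). If $\nup(x)\neq0$, this follows from Lemma~\ref{le:frames}. If
$\nup(x)=0$, note that the group of $\frc$ is transitive on the projective
quadric, by Theorem~\ref{th:OD}. Hence $\frc x+\FF x=x^\perp$, and $x$ is a
highest weight vector for some Borel subalgebra, so that $x\in\frc x$. The last
assertion is Lemma~\ref{le:center}.
\end{proof}

\begin{remark}
The list is longer over other fields. Over $\RR$, any compact group transitive
on a sphere has the whole orthogonal Lie algebra as its local closure. For
$2$-local derivations, in contrast, a single list will serve for all fields.
\end{remark}

\section{2-Local derivations}

\subsection{Linear 2-local derivations}

Let $\Aut(\cA)$ be reductive, and let $\frs$ be the derived algebra of
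$\Der(\cA)$. Call a simple submodule of $\ol\cA$ \emph{prehomogeneous} if
$\ol\frs$ has no nonconstant invariant polynomial on it. Equivalently, the
corresponding semisimple group has a dense orbit. Consider the condition
\begin{itemize}
\item[(N)] every ideal of $\ol\frs$ isomorphic to $\frsl_n$, $n\geq3$, acts
trivially on the prehomogeneous submodules of $\ol\cA$.
\end{itemize}
It holds trivially if there are no ideals of type $A_n$, $n\geq2$. Sato and
Kimura classified the simple prehomogeneous modules for semisimple groups
\cite[\S\S6,7]{SK}. The only ones on which no $\frsl_n$, $n\geq3$, acts
nontrivially are
\begin{equation}\label{eq:SK}
\text{the natural module for $\frsp_{2n}$ ($n\geq1$), and the half-spin
modules for $\frso_{10}$.}
\end{equation}
The first has an invariant bilinear form. A half-spin module $W$ has an
equivariant symmetric bilinear map $\pi\colon W\times W\to Q$ to the natural
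module, and the vectors $\pi(x)=\pi(x,x)$ span $Q$. If $b$ is the bilinear form
of $Q$, then $b(\pi(x),\pi(y))$ is a nonzero invariant on $W^2$.

\begin{theorem}\label{th:main}
Let $\cA$ be an algebra over a field of characteristic zero, with $\Aut(\cA)$
reductive, and let $k\geq2$. Then $\LocDer_k(\cA)$ is a reductive Lie algebra,
and
\begin{equation}\label{eq:main}
\LocDer_k(\cA)=\Der(\cA)+\sum_W\frso(W)+\frz_k ,
\end{equation}
where $\frz_k$ is the center of $\LocDer_k(\cA)$. The sum runs over the division
Cayley summands of types $7$ and $8$ if $k=2$, and over the division Cayley
summands of type $8$ if $k=3$. It is empty if $k\geq4$.

Moreover, $\frz_k$ lies in the center of $\End_{\Der(\cA)}(\cA)$. If
\textup{(N)} holds, then $\frz_k\subseteq\Der(\cA)$.
\end{theorem}

For later use, we work with arbitrary pairs of Lie algebras. The first lemma
extracts what survives of $2$-locality over $\ol\FF$. Its proof produces an
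orthogonal pair with the same invariants, the situation studied in \cite{Sol2},
but it does not need that classification.

\begin{lemma}\label{le:key}
Let $\frg\subseteq\frh\subseteq\Loc_2(\frg)$ be Lie subalgebras of $\frgl(V)$,
with $V$ completely reducible under $\frg$. Then $V$ is completely reducible
under $\frh$, and $\ol\frg$ and $\ol\frh$ have the same submodules in $\ol V$.
Put $\frs=[\frg,\frg]$ and $\frt=[\frh,\frh]$. For any decomposition
$\ol V=\bigoplus W_j$ into simple $\ol\frg$-modules, the pair
$\ol\frs\subseteq\ol\frt$ satisfies the hypotheses of
Proposition~\ref{pr:flag}.
\end{lemma}

\begin{proof}
Complete reducibility follows from Lemma~\ref{le:dual}(i). By
Lemma~\ref{le:dual}(ii), $\frh v=\frg v$ for all $v\in V\oplus V^*$. So every
$\frg$-invariant polynomial on $V\oplus V^*$ is $\frh$-invariant. The
polynomials of bidegree $(m,m)$ form the module $\End_\FF(\Sym^mV)$. Hence
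\[
\End_\frg(\Sym^mV)=\End_\frh(\Sym^mV)\qquad\text{for all } m,
\]
and this equality persists over $\ol\FF$. Any $\ol\frg$-submodule of
$\Sym^m\ol V$ is the image of an equivariant projection, so it is an
$\ol\frh$-submodule. In particular, each $W_j$ is a simple $\ol\frh$-module. The
centers of $\ol\frg$ and $\ol\frh$ act on it by scalars, so it is simple for
$\ol\frs$ and for $\ol\frt$.

Let $p\in\Sym\ol V=\bigotimes\Sym W_j$ be a multihomogeneous highest weight
vector for $\ol\frt$, of weight $\mu$. For each $d\geq1$, the power $p^d$
generates a $\ol\frt$-module isomorphic to $V(d\mu)$, on which both centers act
by scalars. By the previous paragraph, $V(d\mu)$ is simple under $\ol\frs$. So
the $S$-orbit of $w_\mu^d$ spans the submodule $V(d\mu)$ of $\Sym^dV(\mu)$. This
says that a form of degree $d$ on $V(\mu)$ that vanishes on $S[w_\mu]$ vanishes
on $X_\mu$. As $d$ is arbitrary, $\mu$ is admissible by \eqref{eq:admissible}.

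The weight $\sum\lambda_j$ arises in this way, from the product of the highest
weight vectors of the $W_j$. So does any test weight $\mu$, because $V(\mu)$
occurs in $W_i\otimes W_j$ with $i\neq j$, or in $\Sym^2W_i$.
\end{proof}

We now return to the rational points.

\begin{proposition}\label{pr:pairs}
In the situation of Lemma~\ref{le:key}, $\frs=\bigoplus\frs_i$ and
$\frt=\bigoplus\frt_i$, with simple ideals $\frs_i\subseteq\frt_i$. If
$\frs_i\neq\frt_i$, then $(\frs_i,\frt_i)=(\frc,\frso(W))$ for a division Cayley
summand $W$ of type $7$ or $8$. Type $7$ does not occur if
$\frh\subseteq\Loc_3(\frg)$, and neither type occurs if
$\frh\subseteq\Loc_4(\frg)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:flag}, inclusion is a bijection between the simple ideals
of $\ol\frs$ and those of $\ol\frt$. It commutes with the Galois group, and this
gives the decompositions.

Let $\frc=\frs_i\neq\frt_i$ and $W=\frt_iV$. Then $V=W\oplus V'$, where $V'$ is
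the submodule annihilated by $\frt_i$. Each simple ideal of $\ol\frt_i$ acts
nontrivially on just one $W_j$. It acts there irreducibly, so different ideals
correspond to different summands. Thus Lemma~\ref{le:forms} applies to $\frc$
and to $\frt_i$, with the same field $\KK$, and $(\frc,\frt_i,W)$ is a
$\KK$-form of a triple in \eqref{eq:three}. As in \eqref{eq:restriction}, for
all $T\in\frt_i$ and $x,y\in W$ there are $X\in\frc$ and $\gamma\in\KK$ with
\begin{equation}\label{eq:pair}
Tx=Xx+\gamma x,\qquad Ty=Xy+\gamma y .
\end{equation}

In the symplectic case, $\frt_i=\frsl_\KK(W)$ and $\frc$ preserves a
nondegenerate alternating form $B$ over $\KK$. Since $\dim_\KK W\geq4$, there
are independent $x,y$ with $B(x,y)=0$. Then \eqref{eq:pair} gives
$B(Tx,y)+B(x,Ty)=0$ for all $T\in\frsl_\KK(W)$. This is absurd, as $Tx$ and $Ty$
can be prescribed freely.

So $W$ is a Cayley summand of type $7$ or $8$, and $\frt_i=\frso(W)$. Suppose
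that $\cC$ is split. Then $\frc$ is split. Let $x,y\in W$ be weight vectors for
the highest weight and for the next one. They span a totally isotropic plane
$P$, stable under a Borel subalgebra of $\frc$. Over an algebraic closure of
$\KK$, the totally isotropic planes form the flag variety $X_{\omega_2}$ of
$\frso_7$ or $\frso_8$. The orbit of $P$ under the group of $\frc$ is closed,
and it is open by \eqref{eq:pair}. So this group is transitive on
$X_{\omega_2}$, contrary to Theorem~\ref{th:OD}. Hence $\cC$ is a division
algebra.

Finally, let $\frh\subseteq\Loc_k(\frg)$. Then \eqref{eq:pair} holds for $k$
vectors at a time. If one of them is $x\neq0$, pairing with $x$ gives
$2\gamma\nup(x)=0$, so $\gamma=0$. Therefore every $\frc$-invariant $k$-linear
form on $W$ is $\frso(W)$-invariant. But $\frg_2$ preserves a nonzero
alternating $3$-form and $\frspin_7$ a nonzero alternating $4$-form, while
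$\frso_7$ and $\frso_8$, respectively, do not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma~\ref{le:Lie}, we may apply Lemma~\ref{le:key} and
Proposition~\ref{pr:pairs} to $\frg=\Der(\cA)$ and $\frh=\LocDer_k(\cA)$. So
$\frh$ is reductive and lies in the right-hand side of \eqref{eq:main}.

Conversely, let $W$ be a division Cayley summand. Its form is anisotropic, so
any $\KK$-subspace has an orthogonal basis of nonisotropic vectors. By
Lemma~\ref{le:frames}, $\frso(W)\subseteq\Loc_2(\frc)$ in type $7$ and
$\frso(W)\subseteq\Loc_3(\frc)$ in type $8$. Both $\frc$ and $\frso(W)$
annihilate the complement of $W$, so these inclusions also hold on $\cA$. This
proves \eqref{eq:main}.

By Lemma~\ref{le:dual}(iii), $\frz_k$ is central in $\End_\frg(\cA)$. If (N)
holds, then by \eqref{eq:SK} and the comments after it, $\ol\frs$ has a
nonconstant invariant on $W_j^2$ for each simple submodule $W_j$ of $\ol\cA$.
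Now use Lemma~\ref{le:center}.
\end{proof}

\begin{remark}
Fix $k$, the dimension of $\cA$, and a finite list of arities. The assertion
that \eqref{eq:main} holds whenever $\cA$ is a completely reducible
$\Der(\cA)$-module is then a first-order statement about $\FF$, because
$[\KK:\FF]\leq\dim\cA$. By the compactness theorem, it is true for all fields of
sufficiently large characteristic.
\end{remark}

\subsection{Nonlinear 2-local derivations}

Let $\frc=\frso(Q)$ and $W$ be of type $16$, and let $\pi$ and $b$ be as above;
they are defined over $\KK$. For an isotropic vector $0\neq v\in Q$, let $W_v$
be the kernel of the Clifford multiplication by $v$ on $W$, and let
$\frc_v=\{X\in\frc\mid Xv=0\}$. We use the following standard facts on spinors
in dimension ten (see \cite{Chevalley,Igusa}).
\begin{itemize}
\item[(S1)] If $\pi(x)\neq0$, then $\pi(x)$ is isotropic and $x\in W_{\pi(x)}$.
If $x\neq0=\pi(x)$, then $x$ is a pure spinor: the vectors that annihilate it
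form a totally isotropic subspace $P$ of dimension $5$, and
$\bigcap_{0\neq v\in P}W_v=\KK x$.
\item[(S2)] $W_v$ has dimension $8$, and $\pi(x)=\nup_v(x)v$ on $W_v$ for a
nondegenerate quadratic form $\nup_v$. The algebra $\frc_v$ preserves $W_v$ and
induces $\frso(W_v,\nup_v)$ on it.
\item[(S3)] If $b(v,v')\neq0$, then $W=W_v\oplus W_{v'}$, and these are the two
half-spin modules for the algebra $\frc_v\cap\frc_{v'}$, of type $D_4$.
\end{itemize}
Let $\cN(W)$ be the space of all maps $W\to W$ that restrict, on every $W_v$, to
an element of $\frso(W_v,\nup_v)$.

If $\cC$ is a division algebra, then $Q$ has Witt index $1$ and there are no
pure spinors over $\KK$. So each $\nup_v$ is anisotropic, and each nonzero $x$
lies in exactly one of the spaces $W_v$. (Over $\RR$ they cut out the fibers of
the Hopf map $S^{15}\to S^8$.) In this case
\begin{equation}\label{eq:product}
\cN(W)\cong\prod_{\KK v}\frso(W_v,\nup_v),
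\end{equation}
a product over the infinitely many isotropic lines of $Q$. By (S3), an element
with exactly one nonzero component is not additive.

\begin{theorem}\label{th:nonlinear}
Let $\cA$ be an algebra over a field of characteristic zero. Assume that
$\Der(\cA)$ is semisimple and that \textup{(N)} holds. Then
\[
\twoLocDer(\cA)=\Der(\cA)+\sum_W\frso(W)+\sum_{W'}\cN(W'),
\]
where $W$ runs over the division Cayley summands of types $7$ and $8$, and $W'$
over the division Cayley summands of type $16$.

In particular, all $2$-local derivations of $\cA$ are derivations if and only if
$\cA$ has no division Cayley summand. They are all linear if and only if $\cA$
has no division Cayley summand of type $16$.
\end{theorem}

We need two lemmas. The first extends \cite[Lemma 4.2]{AEK}.

\begin{lemma}\label{le:linear}
Let $\Delta$ be a $2$-local derivation of an algebra $\cA$.
\begin{enumerate}
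\item[(i)] If $\cA=\bigoplus V_i$ as a $\Der(\cA)$-module, then
$\Delta(V_i)\subseteq V_i$, and $\Delta(\sum x_i)=\sum\Delta(x_i)$ for
$x_i\in V_i$.
\item[(ii)] Let $\varphi(x,y)$ be a $\Der(\cA)$-invariant polynomial on
$\ol\cA\times\ol\cA$, linear in $y$. For each $x\in\cA$, the map
$y\mapsto\varphi(x,\Delta y)$ is $\FF$-linear on $\cA$. In particular, $\Delta$
is linear if $\Der(\cA)$ preserves a nondegenerate bilinear form.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the pairs $(\sum x_i,x_j)$. For (ii), a derivation that agrees with
$\Delta$ at $x$ and $y$ gives
$\varphi(x,\Delta y)=-\frac{d}{dt}\varphi(x+t\Delta x,y)\big|_{t=0}$.
\end{proof}

\begin{lemma}\label{le:sixteen}
Let $(\frc,W)$ be of type $16$. The maps $W\to W$ that agree on each pair with
an element of $\frc$ form the space $\frc+\cN(W)$. If $\cC$ is split, then
$\cN(W)=0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be such a map, and put $\delta(x)=2\pi(x,\Delta x)$. If $X\in\frc$
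agrees with $\Delta$ at $x$, then $\delta(x)=X\pi(x)$. Hence
\[
b(\delta(x),\pi(y))+b(\pi(x),\delta(y))=0\qquad(x,y\in W).
\]
The vectors $\pi(y)$ span $Q$, so $\pi(x)\mapsto\delta(x)$ extends to a well
defined skew $\KK$-linear map, that is, to an element of $\frc$. Subtracting it
from $\Delta$, we may assume $\delta=0$.

Let $x,y\in W_v$ with $\nup_v(x)\neq0$, and let $X\in\frc$ agree with $\Delta$
at $x$ and $y$. Then $X\pi(x)=0$, so $X\in\frc_v$. By (S2), $\Delta y\in W_v$
and $\nup_v(x,\Delta y)=-\nup_v(\Delta x,y)$. The nonisotropic vectors $x$ span
$W_v$, so $\Delta$ is $\KK$-linear and skew on $W_v$. Thus $\Delta\in\cN(W)$.

Now let $\Delta\in\cN(W)$, and suppose that $\cC$ is split. By (S1), every pure
spinor is an eigenvector of $\Delta$. The algebra of type $D_4$ in (S3) is
split, so $\nup_v$ is isotropic. Its isotropic vectors are pure, and they are
dense in an irreducible cone that spans $W_v$. Hence they lie in a single
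eigenspace, and $\Delta|_{W_v}$ is a scalar. Being skew, it is zero. The spaces
$W_v$ cover $W$ by (S1), so $\Delta=0$.

Suppose finally that $\cC$ is a division algebra, and take nonzero $x\in W_v$
and $y\in W_{v'}$. If $\KK v=\KK v'$, then $\Delta$ agrees with an element of
$\frc_v$ on all of $W_v$. Otherwise $b(v,v')\neq0$, and we put
$\frd=\frc_v\cap\frc_{v'}$. By (S3), $\frd x$ is the orthogonal complement
$x^\perp$ of $x$ in $W_v$. By triality, the annihilator of $x$ in $\frd$ is a
form of $\frso_7$ for which $W_{v'}$ is the spin module. By
Lemma~\ref{le:frames}, it takes $y$ onto the complement $y^\perp$ in $W_{v'}$.
Hence $\frd(x,y)=x^\perp\oplus y^\perp$, and this contains
$(\Delta x,\Delta y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonlinear}]
The stated sum consists of $2$-local derivations, by Theorem~\ref{th:main} and
Lemma~\ref{le:sixteen}. Conversely, let $\Delta$ be a $2$-local derivation, and
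put $\frg=\Der(\cA)$.

Consider the common kernel in $\ol\cA$ of all the linear forms
$\varphi(x,\cdot)$ of Lemma~\ref{le:linear}(ii). By density, it does not change
if $x$ runs over $\ol\cA$. It is stable under $\ol\frg$, under
$\End_{\ol\frg}(\ol\cA)$ and under the Galois group. So it is a sum of isotypic
components, and it equals $\ol R$ for a submodule $R$ of $\cA$. Write
$\cA=V_0\oplus R$ as a module. By Lemma~\ref{le:linear}, $T=\Delta|_{V_0}$ is a
linear endomorphism of $V_0$.

Let $M$ be a simple submodule of $\ol R$. It has no nonconstant invariant $f$,
since composing with a projection onto $M$ would allow us to take
$\varphi(x,y)=df_x(y)$. Its dual does not occur in $\ol\cA$, since we could take
the pairing for $\varphi$. By (N) and \eqref{eq:SK}, $M$ is a half-spin module
for an ideal $\frso_{10}$. It occurs only once in $\ol\cA$, since for two
copies, indexed by $1$ and $2$, we could take
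$\varphi(x,y)=b(\pi(x_1,y_1),\pi(x_2))$. The two half-spin modules are dual to
each other, so different simple submodules of $\ol R$ belong to different
ideals. By Lemma~\ref{le:forms}, $R$ is a direct sum of modules $W$ of type $16$
for distinct simple ideals $\frc$ of $\frg$.

Fix such a pair $(\frc,W)$. If $\frc V_0=0$, then $W$ is a Cayley summand.
Otherwise $\frc$ acts faithfully on $V_0$, and we claim that $\Delta|_W$ is
linear. Define the equivariant map
\[
\kappa(x,y)=\pi(x)\wedge\pi(x,y)\in\Lambda_\KK^2Q=\frc\qquad(x,y\in W).
\]
It is not zero, because the direction of $\pi(x)$ is not constant. The common
kernel of the maps $\kappa(x,\cdot)$ is thus a proper submodule of $W$, so it is
zero. Given $x,y\in W$ and $m\in V_0$, let $X\in\frg$ agree with $\Delta$ at
$x+m$ and at $y+\kappa(x,y)m$. By Lemma~\ref{le:linear}(i), $X$ agrees with
$\Delta$ at each of $x$, $y$, $m$ and $\kappa(x,y)m$. Hence
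\begin{align*}
[T,\kappa(x,y)]m&=[X,\kappa(x,y)]m\\
&=\bigl(2\pi(x,\Delta x)\wedge\pi(x,y)+\pi(x)\wedge\pi(\Delta x,y)\bigr)m
+\kappa(x,\Delta y)m .
\end{align*}
For fixed $x$ and $m$, it follows that $\kappa(x,\Delta y)m$ is $\FF$-linear in
$y$. By faithfulness, so is $\kappa(x,\Delta y)$ for each $x$, and then so is
$\Delta y$. This proves the claim.

Thus $\cA=V_1\oplus W'_1\oplus\dots\oplus W'_r$, where the $W'_i$ are Cayley
summands of type $16$ and $\Delta|_{V_1}$ is linear. Accordingly,
$\frg=\frg_0\oplus\frc_1\oplus\dots\oplus\frc_r$ acts componentwise. The map
$\Delta|_{V_1}$, extended by zero, is a linear $2$-local derivation, so
Theorem~\ref{th:main} applies to it. Lemma~\ref{le:sixteen} applies to each
$\Delta|_{W'_i}$. This gives the formula. The last assertions follow from
\eqref{eq:restriction} and \eqref{eq:product}.
\end{proof}

\begin{corollary}\label{co:fields}
For a field $\FF$ of characteristic zero, the following are equivalent.
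\begin{enumerate}
\item Every Cayley algebra over every finite extension of $\FF$ is split.
\item For every $\FF$-algebra with semisimple derivation algebra satisfying
\textup{(N)}, all $2$-local derivations are derivations.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{th:nonlinear} shows that (1) implies (2). For the converse, regard
a Cayley division algebra $\cC$ over $\KK$ as an $\FF$-algebra. Its derivations
are $\KK$-linear, because $\KK$ is separable over $\FF$, so $\cC_0$ is a
division Cayley summand.
\end{proof}

Condition (1) holds for algebraically closed fields, for $p$-adic fields and for
totally imaginary number fields.

\subsection{Arbitrary algebras}

A simple Lie algebra is \emph{isotropic} if it has a nonzero element whose
adjoint map is diagonalizable over $\FF$. By the Levi--Malcev theorem, a Levi
subalgebra of $\Der(\cA)$ is contained in one of $\LocDer_k(\cA)$.

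\begin{theorem}\label{th:levi}
Let $\cA$ be any algebra over a field of characteristic zero, let $k\geq2$, and
let $\frs\subseteq\frt$ be Levi subalgebras of $\Der(\cA)$ and
$\LocDer_k(\cA)$.
\begin{enumerate}
\item For each simple ideal $\frt'$ of $\frt$, exactly one simple ideal $\frs'$
of $\frs$ has nonzero projection to $\frt'$. The map $\frs'\to\frt'$ is an
isomorphism, or it is one of the inclusions
\[
\Der_\KK(\cC)\subset\frso(\cC_0,\nup),\qquad
\frspin(\cC)\subset\frso(\cC,\nup),
\]
for a Cayley division algebra $\cC$ over a finite extension $\KK$ of $\FF$.
\item Every isotropic simple ideal of $\frs$ is an ideal of $\frt$. In
particular, $\frs=\frt$ if $\FF$ is algebraically closed.
\item If $k\geq4$, then $\frs=\frt$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\frg=\Der(\cA)$ and $\frh=\LocDer_k(\cA)$. By Lemma~\ref{le:dual}, they
have the same composition series in $\cA$. For a composition factor $M$, their
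images in $\frgl(M)$ satisfy $\frh_M\subseteq\Loc_k(\frg_M)$. These images are
reductive, and their derived algebras are the images of $\frs$ and $\frt$.

A simple ideal $\frt'$ of $\frt$ acts nontrivially on some $M$. Applying
Proposition~\ref{pr:pairs} to $M$ gives (1). We say that $\frt'$ \emph{lies
over} $\frs'$. The proposition also gives:
\begin{itemize}
\item[($*$)] distinct simple ideals of $\frt$ that act nontrivially on $M$ lie
over distinct simple ideals of $\frs$.
\end{itemize}
If $\frt'$ is the only ideal over $\frs'$, then $\frs'\subseteq\frt'$. Equality
holds for $k\geq4$, by Proposition~\ref{pr:pairs}. It also holds if $\frs'$ is
isotropic, because an anisotropic form has no nonzero diagonalizable skew map.
So let $\frt'\neq\frt''$ both lie over $\frs'$, and let them act nontrivially on
composition factors $M'$ and $M''$, respectively. It suffices to reach a
contradiction in cases (2) and (3). Put $M=M'\oplus M''$.

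If $k\geq4$, Lemma~\ref{le:dual}(ii) gives $\frh_M\subseteq\Loc_2(\frg_M)$. Then
($*$) holds for this $M$ too, a contradiction.

Let $\frs'$ be isotropic. Take a maximal split toral subalgebra $\fra$ of
$\frs'$ and a root $\theta$ of $\fra$, with coroot $H_\theta\in\fra$. Every
nonzero element of the root space $\frs'_{-\theta}$ is the lowering element of
an $\frsl_2$-triple with semisimple element $H_\theta$
\cite[Chapter I]{Sel2}. The algebra $\frs'$ acts faithfully on $M'$ and on
$M''$. So there is an $\fra$-weight vector $y\in M''$ on which $H_\theta$ has a
positive eigenvalue, and then no nonzero element of $\frs'_{-\theta}$
annihilates $y$. Choose also $X\in\frs'_{-\theta}$ and an $\fra$-weight vector
$x\in M'$ with $Xx\neq0$.

By ($*$), the $\frt'$-component of $X$ acts as $X$ on $M'$ and as zero on $M''$.
By Lemma~\ref{le:dual}(ii), there is $Y\in\frg_M$ with $Yx=Xx$ and $Yy=0$. The
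reductive algebra $\frg_M$ is the direct sum of $\frs'$ and its centralizer, so
the component $Y_{-\theta}$ of $Y$ lies in $\frs'_{-\theta}$. Comparing weights
gives $Y_{-\theta}x=Xx\neq0$ and $Y_{-\theta}y=0$. This contradicts the choice
of $y$.
\end{proof}

\begin{remark}
The bound $k\geq4$ in (3) is sharp, by Theorem~\ref{th:M8} below. Isotropy is
needed in (2), even for ideals unrelated to Cayley algebras. Let $D$ be a
quaternion division algebra, and let $\frg$ consist of the maps
\[
(x,y)\mapsto(ax-xb+\psi(y),\ ay-yc)
\]
on $D\oplus D$, with $a,b,c$ of trace zero and $\psi\in\End_\FF(D)$. It is a
derivation algebra by Remark~\ref{re:realize}. For $a$ of trace zero, the map
$(x,y)\mapsto(ax,0)$ lies in $\Loc_3(\frg)$. Indeed, for a subspace of dimension
$3$, either its intersection with $D\oplus0$ or its projection to the second
summand lies in a line. On a line, left multiplication by $a$ agrees with a
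right multiplication by an element of trace zero, and $\psi$ corrects the rest.
So two simple ideals of $\frt$ lie over the ideal parametrized by $a$.
\end{remark}

\section{2-Local derivations on ternary Malcev algebras and real division algebras}

For a Cayley algebra $\cC$ over $\FF$, with conjugation $y\mapsto\bar y$, put
$\langle x,y\rangle=\frac12\nup(x,y)$. The ternary Malcev algebra
$M_8=M(\cC)$ is the space $\cC$ with the product
\[
[x,y,z]=(x\bar y)z-\langle y,z\rangle x+\langle x,z\rangle y
-\langle x,y\rangle z .
\]
The next theorem answers the problem posed at the end of \cite{FKK}.

\begin{theorem}\label{th:M8}
If $\cC$ is split, then every $2$-local derivation of $M(\cC)$ is a derivation.
If $\cC$ is a division algebra, then
\[
\twoLocDer(M(\cC))=\LocDer_3(M(\cC))=\frso(\cC,\nup),
\]
while every $4$-local derivation is a derivation.
\end{theorem}

\begin{proof}
Over $\ol\FF$, the derivation algebra is $\frso_7$ in its spin representation,
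and it preserves $\nup$ \cite{PS}. By Lemma~\ref{le:forms}, $M(\cC)$ is itself a
Cayley summand of type $8$. Its invariant form is similar to $\nup$, so it is a
division summand exactly when $\cC$ is a division algebra. Apply
Theorems~\ref{th:main} and \ref{th:nonlinear}.
\end{proof}

The results also apply to classes of algebras that have not been classified. A
real division algebra is a real algebra with one bilinear product and no zero
divisors. Its dimension is at most $8$.

\begin{theorem}\label{th:real}
Let $\cA$ be a real division algebra. Every $2$-local derivation of $\cA$ is a
derivation, except in the following two cases:
\begin{enumerate}
\item $\Der(\cA)$ is the compact form of $\frg_2$, and then
$\twoLocDer(\cA)\cong\frso_7(\RR)$;
\item $\Der(\cA)\cong\frsu_3$ acts reducibly, and then
$\twoLocDer(\cA)\cong\mathfrak u_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\Aut(\cA)$ preserves the compact neighborhood
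$\{x\mid\lvert\det L_x\rvert\leq1\}$ of zero. So it is compact and preserves an
inner product, and $2$-local derivations are linear by Lemma~\ref{le:linear}. By
the theorem of Benkart and Osborn \cite{BO}, $\Der(\cA)$ is $\frg_2$, or
$\frsu_3$, or has only simple ideals of type $A_1$. In the first case
$\cA=\RR\oplus\RR^7$ as a module, and $\RR^7$ is a division Cayley summand. In
the other cases there are no Cayley summands. Condition (N) holds unless
$\Der(\cA)\cong\frsu_3$ and $\cA$ is not the adjoint module. So
Theorem~\ref{th:main} gives the result outside this case.

In the remaining case $\cA=\RR^2\oplus\CC^3$ as a module. The elements of
$\frz_2$ annihilate $\RR^2$, are skew, and commute with $\frsu_3$, so they are
real multiples of the multiplication by $i$ on $\CC^3$. This map is $2$-local,
because on any complex plane it agrees with a conjugate of
$\operatorname{diag}(i,i,-2i)$.
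\end{proof}

\begin{remark}
Algebras as in case (2) exist \cite{BO2}, so the central term in
\eqref{eq:main} cannot be omitted in general. On the other hand, adjoint modules
are neither prehomogeneous nor Cayley summands. So Theorem~\ref{th:nonlinear}
contains the theorem of \cite{AKR} on semisimple Lie algebras, over any field of
characteristic zero. It also shows that $2$-local derivations are derivations
for any algebra whose derivation algebra is semisimple with no factor of type
$A_n$ ($n\geq2$), $G_2$, $B_3$ or $D_5$.
\end{remark}

\end{document}
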